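\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}^0_F}
\newcommand{\pD}{{}^p\!D}
\newcommand{\pH}{{}^p\!H}
\newcommand{\pg}{\bar p_g}

\begin{document}

\title{On Monotonicity in $T$-equivariant $K$-theory of Flag Varieties}
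\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to sign, the Schubert structure constants $c_{u,v}^w$ of $K_T(G/P)$ are known to be polynomials with nonnegative coefficients in the variables $e^{-\alpha_i}-1$. We prove that these coefficients weakly increase with $w$ in the Bruhat order, on every coset of the subgroup generated by the descents of $u$ and $v$. They are monotone on the whole Weyl group exactly when each simple reflection is a descent of $u$ or $v$, and in that case we determine the nonzero constants. We prove corresponding inequalities for the Graham--Kumar constants, for the class of a $T$-stable subvariety with rational singularities, and for the equivariant quantum $K$-theory of $G/P$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex semisimple group with maximal torus, Borel subgroup and parabolic subgroup $T\subset B\subset P$. The opposite Schubert varieties $X^w_P\subset G/P$, for $w\in W^P$, give two bases of $K_T(G/P)$: the classes $\co^w_P$ of their structure sheaves, and the classes $\xi^w_P$ of the ideal sheaves of their boundaries. Write
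\[
\co^u_P\,\co^v_P=\sum_w c_{u,v}^w\,\co^w_P,\qquad
\xi^u_P\,\xi^v_P=\sum_w p_{u,v}^w(P)\,\xi^w_P .
\]
The constants $c_{u,v}^w$ do not depend on $P$, so for them we may take $P=B$. A tilde will denote multiplication by $(-1)^{\ell(u)+\ell(v)+\ell(w)}$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, put $y_i=e^{-\alpha_i}-1$, and write
\[
a\preceq b\quad\text{if}\quad b-a\in\bz_+[y_1,\dots,y_r].
\]

Graham and Kumar \cite{GK} conjectured that $\tilde p_{u,v}^w(P)\succeq0$. They proved this for projective spaces, together with the conjecture $\tilde c_{u,v}^w\succeq 0$ of Griffeth and Ram \cite{GR} in that case. Anderson, Griffeth and Miller \cite{AGM} proved both conjectures in general, extending the non-equivariant theorem of Brion \cite{Bri}. Positivity has since been established for symmetrizable Kac--Moody groups \cite{Kum,BaKu,CoKu}. Buch, Chaput, Mihalcea and Perrin \cite{BCMP} have proved it for the equivariant quantum $K$-theory of $G/P$; see also \cite{QB} for $G/B$.

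These theorems compare a structure constant with zero. In this paper we compare the structure constants with one another. Let
\[
J(u,v)=\{\,j: us_j<u\ \text{ or }\ vs_j<v\,\},
\]
and let $W_J$ be the subgroup of the Weyl group $W$ generated by the $s_j$ with $j\in J$. Our main result is that
\begin{equation}\label{e.main}
0\preceq\tilde c_{u,v}^{\,w}\preceq\tilde c_{u,v}^{\,w'}
\qquad\text{if }w\le w'\text{ and }w^{-1}w'\in W_{J(u,v)}
\end{equation}
(see Theorem \ref{t.c}). For no pair $u,v$ can $J(u,v)$ be enlarged (Proposition \ref{p.sharp}). Thus $w\mapsto\tilde c_{u,v}^w$ is monotone on all of $W$ if and only if $u$ and $v$ have no common ascent. For such pairs, $c_{u,v}^w\ne0$ exactly when $w\ge u,v$ (Corollary \ref{c.support}). In type $A$, \eqref{e.main} says that exchanging two entries $w(a)<w(b)$ with $a<b$ cannot decrease $\tilde c_{u,v}^w$, provided that each of $a,\dots,b-1$ is a descent of $u$ or $v$.

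The other finite-type positivity theorems can be strengthened in the same way. For the Graham--Kumar constants no condition on descents is needed. If $J$ indexes the simple reflections outside $W_P$, and $w_P$ is the longest element of $W_P$, then
\begin{equation}\label{e.p}
\tilde p_{u,v}^{\,w}(P)\succeq\tilde p_{u,v'}^{\,w}(P)\succeq0
\qquad\text{if }v\le v'\text{ and }v^{-1}v'\in w_PW_Jw_P
\end{equation}
(Theorem \ref{t.p}). Inequality \eqref{e.main} is the degree zero case of an inequality in the equivariant quantum $K$-theory of $G/P$ (Theorem \ref{t.q}). There is also a version for any $T$-stable subvariety with rational singularities (Theorem \ref{t.Y}), which sharpens the full torus case of \cite[Conjecture 7.1]{GK}. We do not treat Kac--Moody groups.

Some special cases follow quickly from \cite{AGM}. One is \eqref{e.main} for $w'=ws$, with $s$ a descent of just one of $u,v$, by the $K$-theoretic form of Knutson's descent-cycling \cite{Knu}. Another is \eqref{e.p} for $P=B$ (see Remarks \ref{r.c} and \ref{r.p}). We know of no earlier statement of the general inequalities. They resemble the monotonicity of Kazhdan--Lusztig polynomials \cite{Irv1,BrMa}.

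The proof begins, as in \cite{Bri,AGM}, by expressing each coefficient through an intersection with a Schubert cell. Positivity reflects the fact that the cell is affine. To compare two coefficients we need a vanishing theorem for a union of two adjacent cells, which is not affine. We prove it for intersection cohomology, using the intertwining functors of Beilinson and Bernstein \cite{BB}. The key step, Lemma \ref{l.key}, is in the spirit of the way descent sets control socles in category $\co$; compare \cite{Irv2}.

Section \ref{s.prelim} interprets the coefficients Hodge-theoretically, and Section \ref{s.vanishing} proves the vanishing theorem. Section \ref{s.classical} deduces \eqref{e.main} and \eqref{e.p}. Sections \ref{s.quantum} and \ref{s.general} deal with quantum $K$-theory and with general subvarieties.

\subsection{Definitions and notation}
Varieties are quasi-projective over $\bc$, and ``snc'' means reduced with simple normal crossings. An snc divisor, or a variety of given pure dimension, may be empty. The center of $G$ acts trivially on $G/P$, so we assume that $G$ is adjoint. Let $U$ be the unipotent radical of $B$, whose roots are the positive ones. Let $B^-$ be the opposite Borel subgroup and $w_o$ the longest element of $W$. Write $P_j$ for the minimal parabolic subgroup attached to $s_j$, and
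\[
\pi_j:G/B\to G/P_j,\qquad \pi:G/B\to G/P
\]
for the projections.

The set $W^P$ consists of the shortest representatives of $W/W_P$. The cells $C_w^P=BwP/P$ and $C^w_P=B^-wP/P$ have closures $X_w^P$ and $X^w_P$. The classes $\co_w^P,\xi_w^P$ are attached to $X_w^P$ as $\co^w_P,\xi^w_P$ are to $X^w_P$. We omit $P$ when $P=B$. For the pairing $\chi(ab)$, the basis $\{\xi^w_P\}$ is dual to $\{\co_w^P\}$, and $\{\xi_w^P\}$ is dual to $\{\co^w_P\}$ \cite[Proposition 2.1]{GK}. Hence
\[
c_{u,v}^w=\chi(\xi_w\,\co^u\co^v),\qquad
p_{u,v}^w(P)=\chi(\co^P_w\,\xi^u_P\,\xi^v_P).
\]
For $w\in W^P$ we have $\pi^*\co^w_P=\co^w$ and $\pi^*\co_w^P=\co_{ww_P}$. Dually,
\begin{equation}\label{e.push}
\pi_*\xi_w=\xi_w^P,\qquad \pi_*\xi^{ww_P}=\xi^w_P .
\end{equation}
For $a\in R(T)$ and $m\in\bz_+^r$, let $[a]_m$ be the coefficient of $y^m$ in the power series expansion of $a$. Thus $[a]_0$ is the non-equivariant specialization. The constants that we compare are polynomials in the $y_i$ by \cite{AGM,BCMP}, so it suffices to compare their coefficients.

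\section{Preliminary results on the coefficients}\label{s.prelim}

Given a reduced word $w=s_{i_1}\cdots s_{i_k}$, the Bott--Samelson variety is
\[
Z_w=\{(x_0,\dots,x_k)\in(G/B)^{k+1}: x_0=B,\ \pi_{i_l}(x_{l-1})=\pi_{i_l}(x_l)\ \text{for all } l\}.
\]
Let $f_w:Z_w\to G/B$ be the last projection. The loci $x_{l-1}=x_l$ form an snc divisor $\partial Z_w$, whose complement maps isomorphically onto $C_w$. Moreover,
\[
f_{w*}[\co_{Z_w}]=\co_w,\qquad f_{w*}[\co_{Z_w}(-\partial Z_w)]=\xi_w
\]
(see the proof of \cite[Lemma 4]{Bri}, or \cite[Lemma 5.1]{BCMP}). Projecting to $G/P$ and translating by $w_o$, we get for $u\in W^P$ a $B^-$-equivariant resolution $f^u:Z^u_P\to X^u_P$. It has an snc boundary $\partial Z^u_P$ with complement $C^u_P$, and it represents $\co^u_P$ and $\xi^u_P$ in the same way.

Let $V$ be smooth of pure dimension $e$, and let $\bar V$ be a smooth projective completion with snc boundary $D$. By \cite{Del} and duality, the Hodge filtration satisfies
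\begin{equation}\label{e.hodge}
\Gr H^k_c(V)=H^k(\bar V,\co(-D)).
\end{equation}
The \emph{logarithmic genus} of $V$ is
\[
\pg(V)=\dim\Gr H^e_c(V)=\dim H^0(\bar V,\omega_{\bar V}(D)).
\]

\begin{lemma}\label{l.genus}
{\rm(a)} If $V^0\subset V$ is open and dense, then the natural map $\Gr H^e_c(V^0)\to\Gr H^e_c(V)$ is surjective.

{\rm(b)} Suppose that $V$ has a proper morphism to an affine variety, which is generically finite on each component. Then $\Gr H^k_c(V)=0$ for $k\ne e$.
\end{lemma}

\begin{proof}
The map in (a) is dual to restriction of logarithmic $e$-forms, which is injective. For (b), embed the affine variety in $\bc^N$ and choose $\bar V$ so that the morphism extends to $\bar V\to\bp^N$. The hyperplane at infinity pulls back to a nef and big divisor $L$. By properness, the support of $L$ is exactly $D$. Thus $D=\lceil\epsilon L\rceil$ for small $\epsilon>0$, and (b) follows from \eqref{e.hodge} and Kawamata--Viehweg vanishing.
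\end{proof}

We next recall the mixing spaces of \cite{AGM}. Fix $m\in\bz_+^r$, and put $\bp=\prod_i\bp^{m_i}$. Let $H\subset \bp$ be the sum of one hyperplane from each factor, so that $A=\bp\setminus H$ is an affine space of dimension $|m|$. Let $E\to\bp$ be the principal $T$-bundle for which $E\times^T\bc_{\alpha_i}$ is the bundle $\co(1)$ of the $i$-th factor. For a $T$-variety $Z$, write $Z_\bp=E\times^TZ$. The map $R(T)\to K(\bp)$ sends $-y_i$ to the class of a hyperplane in the $i$-th factor. Since $\chi(\bp^k,\co(-1))=\delta_{k,0}$, we have
\begin{equation}\label{e.coeff}
\chi(\bp,a\cdot\co(-H))=(-1)^{|m|}[a]_m\qquad(a\in R(T)).
\end{equation}

Let $T$ act on $U$ by conjugation. The exponential map identifies $U_\bp$ with a globally generated vector bundle. Its sections therefore form an affine space $\Gamma$, and evaluation $\Gamma\times\bp\to U_\bp$ is smooth. Each $\gamma\in\Gamma$ acts fiberwise on $(G/P)_\bp$. After trivializing $E$ over $A$, we may regard $\gamma|_A$ as a map $A\to U$.

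Now suppose we are given the following data. The varieties in them are smooth, irreducible and projective, and the divisors are snc.
\begin{itemize}
\item A $T$-variety $Z$ with a $T$-stable divisor $D$, and $T$-equivariant maps $e_i:Z\to X_i$ to flag varieties of $G$, for $1\le i\le n$.
\item $B^-$-varieties $Z_i$ with $B^-$-stable divisors $D_i$, and $B^-$-equivariant maps $f_i:Z_i\to X_i$.
\end{itemize}
Put $\delta=\dim Z+\sum_i(\dim Z_i-\dim X_i)$ and
\[
a=(-1)^\delta\,\chi\Bigl(Z,\ [\co(-D)]\prod_i e_i^*f_{i*}[\co(-D_i)]\Bigr)\in R(T).
\]
For $\gamma\in\Gamma^n$, let $V(\gamma)$ consist of the points $(t,z,z_1,\dots,z_n)$ of
\[
A\times(Z\setminus D)\times\prod_i(Z_i\setminus D_i)
\]
such that $e_i(z)=\gamma_i(t)f_i(z_i)$ for all $i$. The next proposition is a variant of the transversality theorem of \cite{AGM}.

\begin{proposition}\label{p.coeff}
For general $\gamma$, the variety $V(\gamma)$ is smooth of pure dimension $e=\delta+|m|$, and
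\[
[a]_m=\sum_k(-1)^{e-k}\dim\Gr H^k_c(V(\gamma)).
\]
\end{proposition}

\begin{proof}
The map $G\times^{B^-}Z_i\to X_i$ is equivariant with homogeneous target, so it is smooth. Hence so is its restriction to the open set $U\times Z_i$. The same holds with any intersection of components of $D_i$ in place of $Z_i$.

Put $Z'=(\prod Z_i)_\bp$ and $X'=(\prod X_i)_\bp$. The maps $f_\gamma=(\gamma_if_i)_i$ then combine to a morphism $\Gamma^n\times Z'\to X'$, which is smooth, also on each intersection of boundary components. Its fiber product with $(e_i):Z_\bp\to X'$ is therefore smooth, and $H+D+\sum D_i$ pulls back to an snc divisor on it. By generic smoothness, the fiber $\bar V$ over a general $\gamma\in\Gamma^n$ is a smooth projective variety of pure dimension $e$, with an snc divisor $\partial\bar V$ whose complement is $V(\gamma)$.

As $\bar V$ has the expected dimension, the fiber square defining it is Tor-independent. Therefore
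\[
\chi(\bar V,\co(-\partial\bar V))
=\chi\Bigl(Z_\bp,\ [\co(-H-D)]\cdot(e_i)^*f_{\gamma*}[\co(-\textstyle\sum D_i)]\Bigr).
\]
Since $\Gamma^n$ is an affine space, the map $f_{\gamma*}$ on $K$-theory does not depend on $\gamma$. Taking $\gamma=1$ and using \eqref{e.coeff}, we see that the right side is $(-1)^e[a]_m$. Now apply \eqref{e.hodge}.
\end{proof}

It will be convenient to add redundant parameters. Put $\Lambda=G\times\Gamma^n\times(B^-)^n$. For $\lambda=(g,\gamma,b)\in\Lambda$ and $t\in A$, set
\begin{equation}\label{e.q}
q_0(\lambda,t)=g,\qquad q_i(\lambda,t)=g\,\gamma_i(t)\,b_i\quad(1\le i\le n).
\end{equation}
Since $U\times B^-\to G$ is an open immersion, the morphism $(q_0,\dots,q_n):\Lambda\times A\to G^{n+1}$ is smooth.

\section{A vanishing theorem for two adjacent cells}\label{s.vanishing}

\subsection{Intertwining functors}
We use bounded constructible complexes of $\bq$-sheaves, and all functors are derived. The following facts about the perverse $t$-structure are in \cite[\S\S4.1--4.2]{BBD}.
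\begin{enumerate}
\item[(P1)] If $h$ is affine, then $h_!$ preserves $\pD^{\ge0}$.
\item[(P2)] If $h$ is smooth of relative dimension $c$, then $h^*[c]$ is $t$-exact. If $h$ is a $\bp^1$-bundle, then $h_*\pD^{\ge0}\subset\pD^{\ge-1}$, and the perverse sheaves of the form $h^*N[1]$ are closed under passing to subobjects.
\item[(P3)] If $h:A\to S$ is a morphism of smooth irreducible varieties, then $h^*[\dim A-\dim S]$ preserves $\pD^{\ge0}$.
\end{enumerate}
For (P3), factor $h$ through its graph and use that restriction to the zero set of one function has perverse amplitude $[-1,0]$.

Let $S'$ be a smooth irreducible variety. Put $S=S'\times G/B$ and $S_j=S'\times G/P_j$, and write $\pi_j:S\to S_j$ again for the projection. Let $p_1,p_2$ be the projections to $S$ from the complement of the diagonal in $S\times_{S_j}S$. Both are $\mathbb A^1$-bundles. Define
\[
\Phi_jK=p_{1!}p_2^*K[1],\qquad \Theta_jK=\pi_j^*\pi_{j*}K[1].
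\]
By (P1) and (P2), $\Phi_j$ preserves $\pD^{\ge0}$. The diagonal and its complement give a distinguished triangle
\begin{equation}\label{e.triangle}
K\longrightarrow\Phi_jK\longrightarrow\Theta_jK\longrightarrow K[1].
\end{equation}
For $J\subset\{1,\dots,r\}$, let
\[
\cd_J=\{K\in\pD^{\ge0}(S):\ \pi_{j*}K\in\pD^{\ge0}(S_j)\text{ for all }j\in J\}.
\]

\begin{lemma}\label{l.key}
If $K\in\cd_J$ and $j\in J$, then $\Theta_jK\in\pD^{\ge0}$ and $\Phi_jK\in\cd_J$.
\end{lemma}

\begin{proof}
The first assertion follows from (P2). Call a perverse sheaf \emph{$i$-constant} if it has the form $\pi_i^*N'[1]$ with $N'$ perverse. For $L\in\pD^{\ge0}$, adjunction and (P2) give
\[
\Hom(\pi_i^*N'[1],L)=\Hom(N',\pH^{-1}\pi_{i*}L).
\]
Thus $\pi_{i*}L\in\pD^{\ge0}$ if and only if $\Hom(N,L)=0$ for every simple $i$-constant perverse sheaf $N$.

So let $N$ be simple and $i$-constant, with $i\in J$. We must show that $\Hom(N,\Phi_jK)=0$. Suppose first that $N$ is also $j$-constant. Since $\pi_jp_1=\pi_jp_2$, and $p_2$ is an $\mathbb A^1$-bundle,
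\[
\pi_{j*}\Phi_jK=\pi_{j*}p_{2!}p_2^*K[1]=\pi_{j*}K[-1]\in\pD^{\ge0}.
\]
The criterion above gives the required vanishing.

Now suppose that $N$ is not $j$-constant. We have $\Hom(N,K)=0$, because $K\in\cd_J$. Also $\Hom(N,\Theta_jK)=\Hom(N,\pH^0\Theta_jK)$. This group vanishes, since $N$ is simple and every subobject of $\pH^0\Theta_jK$ is $j$-constant. The triangle \eqref{e.triangle} finishes the proof.
\end{proof}

The next lemma will supply objects of $\cd_J$.

\begin{lemma}\label{l.small}
Let $\cy$ be irreducible, and let $\phi:\cy\to\cy'$ be proper and generically finite, with fibers of dimension at most one. Then $\phi_*\IC_\cy$ is perverse.
\end{lemma}

\begin{proof}
Let $n=\dim\cy$, and let $F_k$ be the cohomology sheaf of $\IC_\cy$ in degree $-k$. By self-duality, it suffices to show that $R^l\phi_*F_k$ has support of dimension at most $k-l$, for $l=0,1,2$. The points with one-dimensional fiber form a set of dimension at most $n-2$, which settles the case $k=n$. For $k<n$, the support of $F_k$ has dimension at most $k-1$, which settles $l\le1$. Finally, $R^2\phi_*F_k$ is supported at points whose fiber meets the support of $F_k$ in a curve. These form a set of dimension at most $k-2$.
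\end{proof}

\subsection{Comparison of logarithmic genera}

\begin{definition}\label{d.adm}
Let $\cw$ be smooth and irreducible. A morphism $\nu:\cw\to S$ is \emph{$J$-admissible} if it has a factorization
\[
\cw\xrightarrow{\ \eta\ }\cy\xrightarrow{\ h\ }S
\]
with the following properties.
\begin{enumerate}
\item[(i)] $\eta$ is proper and birational, and $h$ is affine.
\item[(ii)] For each $j\in J$, the map $\pi_jh:\cy\to S_j$ is a morphism as in Lemma \ref{l.small} followed by an affine morphism.
\end{enumerate}
\end{definition}

For example, (ii) holds for $j$ if $\cy$ is a closed subvariety of $S$ that is not a union of fibers of $\pi_j$. It also holds if $\pi_jh$ is affine.

\begin{theorem}\label{t.genus}
Let $\nu$ be $J$-admissible. Let $\Lambda$ be a smooth irreducible variety, $A$ an affine space, and $(\sigma,\tau):\Lambda\times A\to S'\times G$ a smooth morphism. For $\lambda\in\Lambda$ and $w\in W$, put
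\[
V_w=\{(t,x,\zeta)\in A\times C_w\times\cw:\ \nu(\zeta)=(\sigma(\lambda,t),\,\tau(\lambda,t)x)\}.
\]
For general $\lambda$, each $V_w$ is smooth of pure dimension
\[
e_w=\dim A+\ell(w)+\dim\cw-\dim S,
\]
and the following hold.
\begin{enumerate}
\item[(a)] $\Gr H^k_c(V_w)=0$ for $k\ne e_w$.
\item[(b)] $\pg(V_w)\le\pg(V_{w'})$ whenever $w\le w'$ and $w^{-1}w'\in W_J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cy^0\subset\cy$ be a smooth dense open set over which $\eta$ is an isomorphism. The map $\Lambda\times A\times C_w\to S$ is smooth, so the total space of the $V_w$ is smooth over $\cw$. By generic smoothness and a dimension count, for general $\lambda$ the variety $V_w$ is smooth of pure dimension $e_w$, and the preimage $V_w^0$ of $\cy^0$ is dense in it. Fix such a $\lambda$ and omit it from the notation. The scheme $Y_w=(A\times C_w)\times_S\cy$ is affine. The map $V_w\to Y_w$ is proper, and it is injective on $V_w^0$. So (a) follows from Lemma \ref{l.genus}(b).

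The Bruhat order on a coset of $W_J$ is isomorphic to that on $W_J$. In (b) we may therefore assume that $w'$ covers $w$. Choose a reduced word $w'=s_{i_1}\cdots s_{i_k}$ that begins with a word for the shortest element of $w'W_J$. Then $w$ is obtained by deleting one letter $s_{i_l}$, and $i_l,\dots,i_k\in J$. Let $Z^+\subset Z_{w'}$ be the open set where $x_{n-1}\ne x_n$ for all $n\ne l$. It is the disjoint union of an open copy of $C_{w'}$ and a closed copy of $C_w$. Define
\[
\psi:A\times Z^+\to S,\qquad (t,z)\mapsto(\sigma(t),\tau(t)f_{w'}(z)).
\]
Base change along $\psi$ turns $\eta$ into a proper map
\[
\eta^+:V^+=V_{w'}\sqcup V_w\longrightarrow Y^+=Y_{w'}\sqcup Y_w .
\]

By the decomposition theorem \cite[6.2.5]{BBD},
\[
\eta_*\bq_\cw\cong\IC_\cy[-\dim\cw]\oplus R,\qquad\text{with }R|_{\cy^0}=0.
\]
Pulling back to $Y^+$ gives $\eta^+_*\bq\cong I^+\oplus R^+$. Put $e=e_{w'}$. We claim that
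\begin{equation}\label{e.vanishing}
H^n_c(Y^+,I^+)=0\qquad\text{for }n<e.
\end{equation}
Indeed, $K_0=h_!\IC_\cy$ belongs to $\cd_J$, by (P1) and Lemma \ref{l.small}. By Lemma \ref{l.key}, so does $\Phi_{i_{l+1}}\cdots\Phi_{i_k}K_0$, and hence
\[
K=\Phi_{i_1}\cdots\Phi_{i_{l-1}}\,\Theta_{i_l}\,\Phi_{i_{l+1}}\cdots\Phi_{i_k}K_0\in\pD^{\ge0}.
\]
Let $\psi_0:A\to S$ be the map $t\mapsto(\sigma(t),\tau(t)B)$. Repeated base change gives $\psi_0^*K=\mathrm{pr}_{A!}\,\psi^*K_0[k]$. Therefore
\[
R\Gamma_c(Y^+,I^+)[e]=R\Gamma_c\bigl(A,\ \psi_0^*K[\dim A-\dim S]\bigr).
\]
By (P3) and (P1), the right side has no cohomology in negative degrees. This proves \eqref{e.vanishing}.

Consider the connecting homomorphism
\[
\partial:H^{e-1}_c(V_w)\longrightarrow H^e_c(V_{w'}).
\]
It is a morphism of mixed Hodge structures. As a linear map, it is the direct sum of the connecting maps for $I^+$ and for $R^+$. By \eqref{e.vanishing}, it is injective on the summand $H^{e-1}_c(Y_w,I^+)$.

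Let $L$ be the image of $H^{e-1}_c(V^0_w)\to H^{e-1}_c(V_w)$, which is a mixed Hodge substructure. It lies in the summand just named, because $R^+$ vanishes over $\cy^0$. Hence $\partial|_L$ is an injective morphism of mixed Hodge structures, and it remains injective on $\Gr$. By Lemma \ref{l.genus}(a),
\[
\pg(V_w)=\dim\Gr L\le\dim\Gr H^e_c(V_{w'})=\pg(V_{w'}).\qedhere
\]
\end{proof}

In each application below, we fix $m$, take $\Lambda$, $A$ and the $q_i$ from \eqref{e.q}, and identify $V_w$ with a variety $V(\gamma)$. Proposition \ref{p.coeff} and Theorem \ref{t.genus}(a) then give, for general $\lambda$,
\begin{equation}\label{e.genus}
[a]_m=\pg(V_w).
\end{equation}

\section{Monotonicity in $K_T(G/P)$}\label{s.classical}

\subsection{Monotonicity in the structure sheaf basis}

\begin{theorem}\label{t.c}
Let $u,v\in W$. If $w\le w'$ and $w^{-1}w'\in W_{J(u,v)}$, then $0\preceq\tilde c_{u,v}^{\,w}\preceq\tilde c_{u,v}^{\,w'}$.
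\end{theorem}

\begin{proof}
In Proposition \ref{p.coeff}, take $(Z,D)=(Z_w,\partial Z_w)$ and $e_1=e_2=f_w$. Take $Z_1=Z^u$ and $Z_2=Z^v$, with $D_1=D_2=\emptyset$. Then $a=\tilde c_{u,v}^w$. Put $S'=G^2$ and
\begin{align*}
\cw&=\{(g_1,g_2,z_1,z_2)\in G^2\times Z^u\times Z^v:\ g_1f^u(z_1)=g_2f^v(z_2)\},\\
\cy&=\{(g_1,g_2,x)\in S:\ x\in g_1X^u\cap g_2X^v\}.
\end{align*}
The variety $\cw$ is a fiber bundle over $Z^u\times Z^v$ with fiber $G\times B$. So it is smooth and irreducible, and it is a resolution of the closed subvariety $\cy\subset S$.

If $us_j<u$, then $X^u$ contains $uB$ but not $us_jB$. Thus $\cy$ is not a union of fibers of $\pi_j$. The same holds if $vs_j<v$. Hence $\cw\to S$ is $J(u,v)$-admissible.

Take $\sigma=(q_1,q_2)$ and $\tau=q_0$. Then $V_w$ is defined by the equations
\[
x=\gamma_1(t)b_1f^u(z_1)=\gamma_2(t)b_2f^v(z_2),\qquad x\in C_w .
\]
The substitution $z_i\mapsto b_iz_i$ identifies it with $V(\gamma)$. The theorem follows from \eqref{e.genus} and Theorem \ref{t.genus}(b).
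\end{proof}

\begin{proposition}\label{p.sharp}
If $j\notin J(u,v)$, there is a $w$ with $w<ws_j$, $c_{u,v}^w\ne0$ and $c_{u,v}^{ws_j}=0$. In particular, $w\mapsto\tilde c_{u,v}^w$ is order preserving on $W$ if and only if $J(u,v)=\{1,\dots,r\}$.
\end{proposition}

\begin{proof}
The restriction $\co^u(z)$ to the fixed point $zB$ is nonzero exactly when $z\ge u$. Indeed, the tangent weights at $zB$ lie in an open half-space, and $\co^u(z)$ is the numerator of the Hilbert series of $X^u\cap zB^-B/B$. Taking $z=w_o$ shows that $\co^u\co^v\ne0$. If $j\notin J(u,v)$, this product is pulled back from $G/P_j$. So it involves only those $\co^w$ with $w<ws_j$.
\end{proof}

\begin{corollary}\label{c.support}
Suppose that every simple reflection is a descent of $u$ or $v$.
\begin{enumerate}
\item[(a)] $c_{u,v}^w\ne0$ if and only if $w\ge u$ and $w\ge v$.
\item[(b)] $[c_{u,v}^w]_0\ne0$ if and only if, for some $z\le w$, the class $[X^z]$ occurs in the product $[X^u][X^v]\in H^*(G/B)$.
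\end{enumerate}
\end{corollary}

\begin{proof}
The class $\co^u\co^v$ is supported on $X^u\cap X^v$, so $c_{u,v}^w=0$ unless $w\ge u,v$. If $w\ge u,v$, choose $z\le w$ minimal subject to $z\ge u,v$. Restricting to $zB$ gives $c_{u,v}^z\,\co^z(z)=\co^u(z)\co^v(z)\ne0$. Theorem \ref{t.c} now shows that $c_{u,v}^w\ne0$. This proves (a).

When $\ell(z)=\ell(u)+\ell(v)$, the number $[c_{u,v}^z]_0$ is the cohomological structure constant. So the condition in (b) is sufficient, by Theorem \ref{t.c}. Conversely, let $[c_{u,v}^w]_0\ne0$. Then general translates of $X^u$, $X^v$ and $X_w$ meet. Hence $[X^u][X^v][X_w]\,\theta^k$ has positive degree, where $\theta$ is ample and $k=\ell(w)-\ell(u)-\ell(v)$. As $[X_w]\theta^k$ is a combination of classes $[X_z]$ with $z\le w$, the condition is necessary.
\end{proof}

\begin{remarks}\label{r.c}
(a) In type $A_2$, restriction to fixed points gives
\[
\co^{s_1}\co^{s_1s_2}=-y_1\,\co^{s_1s_2}+(1+y_1)\,\co^{w_o}.
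\]
The two nonzero constants $\tilde c$ satisfy $y_1\preceq1+y_1$.

(b) Suppose that $us_j<u$, $vs_j>v$ and $ws_j>w$. Applying $\pi_j^*\pi_{j*}$ to $\co^u\co^v$ gives the descent-cycling identity $\tilde c_{u,v}^{\,ws_j}-\tilde c_{u,v}^{\,w}=\tilde c_{us_j,v}^{\,w}$. This case of Theorem \ref{t.c} therefore follows from \cite{AGM}.

(c) If $P$ is maximal, the theorem does not compare two distinct non-identity elements of $W^P$. No such comparison can hold for all $u,v\in W^P$, since $c_{u,e}^w=\delta_{u,w}$.
\end{remarks}

\subsection{Monotonicity in the dual structure sheaf basis}

\begin{theorem}\label{t.p}
Let $J=\{j:s_j\notin W_P\}$, and let $u,v,v',w\in W^P$. If $v\le v'$ and $v^{-1}v'\in w_PW_Jw_P$, then $\tilde p_{u,v}^{\,w}(P)\succeq\tilde p_{u,v'}^{\,w}(P)\succeq0$.
\end{theorem}

\begin{proof}
In Proposition \ref{p.coeff}, take $Z=Z_{ww_P}$ and $D=\emptyset$. With $f=f_{ww_P}$, take $e_1=\pi f$ and $e_2=f$. Take $Z_1=Z^u_P$ and $Z_2=Z^{vw_P}$, each with its full boundary. By \eqref{e.push}, $a=\tilde p_{u,v}^w(P)$. Put $S'=G^2$ and
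\begin{align*}
\cw&=\{(g_0,g_1,z)\in G^2\times Z:\ g_0\pi f(z)\in g_1C^u_P\},\\
\cy&=\{(g_0,g_1,x)\in S:\ x\in g_0X_{ww_P},\ \pi(x)\in g_1C^u_P\}.
\end{align*}
The variety $\cw$ is a fiber bundle over $G\times Z$ with fiber $B^-uP$, and $x=g_0f(z)$ makes it a resolution of $\cy$.

The extra coordinate $g_1^{-1}\pi(x)$ embeds $\cy$ as a closed subvariety of $S\times C^u_P$. So $\cy$ is affine over $S$. For $j\in J$, the resulting map $\cy\to S_j\times C^u_P$ is proper. It is injective because $P\cap P_j=B$, so it is finite. Thus $\cy$ is affine over $S_j$ too, and $\cw\to S$ is $J$-admissible.

Take $\sigma=(q_0,q_1)$ and $\tau=q_2w_o$. Since $b_1C^u_P=C^u_P$ and $b_2w_oC_{w_ovw_P}=C^{vw_P}$, the variety $V_{w_ovw_P}$ is isomorphic to $V(\gamma)$. The hypothesis says that $w_ov'w_P\le w_ovw_P$, and that these two elements lie in the same coset of $W_J$. Now apply \eqref{e.genus} and Theorem \ref{t.genus}(b).
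\end{proof}

\begin{remarks}\label{r.p}
(a) For $P=B$, the constant $\tilde p_{u,v}^w$ weakly decreases in both $u$ and $v$ on all of $W$. This case also follows from \cite{AGM}, applied to the Richardson varieties $X_w\cap X^z$, and the formula $\xi^v=\sum_{z\ge v}(-1)^{\ell(z)-\ell(v)}\co^z$ of \cite[\S4]{GK}.

(b) For $\bp^n$, with Schubert classes indexed by $0,\dots,n$, the theorem gives $\tilde p_{u,n-1}^{\,w}\succeq\tilde p_{u,n}^{\,w}$. For instance, the formulas of \cite[\S6]{GK} for $\bp^2$ give $\tilde p_{1,1}^{\,2}-\tilde p_{1,2}^{\,2}=(1+y_1)(1+y_2)$.
\end{remarks}

\section{Monotonicity in equivariant quantum $K$-theory}\label{s.quantum}

\subsection{Preliminary results on stable maps}
Let $X=G/P$. Let $L_i$ be the fundamental representation of $\operatorname{Lie}G$ with highest weight $\omega_i$ and highest weight vector $v_i$. Define $\iota_i:G/B\to\bp(L_i)$ by $gB\mapsto g[v_i]$. The maps $\iota_i$ with $s_i\notin W_P$ factor through $X$, and together they embed $X$. A curve class $d$ has a degree $d_i$ under each of them. Put $\Sigma=\{i:d_i>0\}$ and $\deg d=\int_dc_1(T_X)$. The quantum product is written
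\[
\co^u_P\star\co^v_P=\sum_{w,d}N_{u,v}^{w,d}\,q^d\,\co^w_P,
\]
and we set $\tilde N_{u,v}^{w,d}=(-1)^{\ell(u)+\ell(v)+\ell(w)+\deg d}N_{u,v}^{w,d}$.

Fix an effective $d$, and let $M=\overline M_{0,3}(X,d)$ be the coarse space of stable maps. Stabilizing the domain of a stable map singles out a \emph{main component}, identified with $(\bp^1,0,1,\infty)$. Let $\Delta\subset M$ be the reduced divisor where the third marked point is not on the main component. We use the following facts, collected in \cite[\S\S2--3]{BCMP}.
\begin{enumerate}
\item[(M1)] $M$ is an irreducible projective $G$-variety of dimension $\dim X+\deg d$. The maps with irreducible domain form a dense open set. \'Etale locally, $(M,\Delta)$ is the quotient of a smooth snc pair by a finite group.
\item[(M2)] $N_{u,v}^{w,d}=\chi\bigl(M,\ [\co_M(-\Delta)]\cdot\mathrm{ev}_1^*\co^u_P\cdot\mathrm{ev}_2^*\co^v_P\cdot\mathrm{ev}_3^*\xi_w^P\bigr)$. See \cite[Remark 5.3]{BuMi} and \cite[Proposition 2.2]{BCMP}.
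\item[(M3)] There are morphisms $M\to\bp\bigl(L_i\otimes H^0(\bp^1,\co(d_i))\bigr)$, written $\mu\mapsto\mu_i$ \cite[\S11]{Giv}. The quasimap $\mu_i$ agrees with $\iota_i\mu$ on the main component. It has a base point wherever a tree is attached, with multiplicity equal to the $\iota_i$-degree of that tree.
\end{enumerate}
The idea of using quasimaps to prove positivity of the $N_{u,v}^{w,d}$ is taken from \cite{BCMP}. Choose a $G$-equivariant projective resolution $\rho:\tilde M\to M$ such that $\tilde\Delta=\rho^{-1}(\Delta)_{\rm red}$ is an snc divisor.

\begin{lemma}\label{l.pair}
$R\rho_*\co_{\tilde M}(-\tilde\Delta)=\co_M(-\Delta)$.
\end{lemma}

\begin{proof}
By (M1), $M$ is klt and $\bq$-factorial, the pair $(M,\Delta)$ is log canonical, and $\co_M(-\Delta)$ is Cohen--Macaulay. The bounds on discrepancies give $\rho_*\omega_{\tilde M}(\tilde\Delta)=\omega_M(\Delta)$. Since $\tilde\Delta=\lceil\epsilon\rho^*\Delta\rceil$, the higher direct images of $\omega_{\tilde M}(\tilde\Delta)$ vanish by the relative Kawamata--Viehweg theorem. Grothendieck duality gives the lemma.
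\end{proof}

\subsection{The quantum structure constants}
Let $J(u,v,d)$ be the set of $j$ with $s_j\notin W_P$ and $d_j=0$ that satisfy at least one of the following conditions:
\[
us_j<u;\qquad vs_j<v;\qquad \langle\alpha_j,\alpha_i^\vee\rangle\ne0\ \text{ for some }i\in\Sigma .
\]
Thus $J(u,v,0)=J(u,v)$.

\begin{theorem}\label{t.q}
Let $u,v,w,w'\in W^P$. If $w\le w'$ and $w^{-1}w'\in W_{J(u,v,d)}$, then $0\preceq\tilde N_{u,v}^{w,d}\preceq\tilde N_{u,v}^{w',d}$.
\end{theorem}

\begin{proof}
By equivariance, $\mathrm{ev}_3:\tilde M\to X$ is a fiber bundle with smooth connected fiber, and $\tilde\Delta$ is snc relative to $X$. In Proposition \ref{p.coeff}, take $Z=\tilde M\times_XZ_w$, formed with $\mathrm{ev}_3$ and $\pi f_w$. Let $D$ be the preimage of $\tilde\Delta+\partial Z_w$, and let $e_i=\mathrm{ev}_i$ for $i=1,2$. Take $Z_1=Z^u_P$ and $Z_2=Z^v_P$, with $D_1=D_2=\emptyset$. By (M2), Lemma \ref{l.pair} and \eqref{e.push}, $a=\tilde N_{u,v}^{w,d}$.

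Put $S'=G^2$. Let $\cw$ consist of the points $(g_1,g_2,x,\mu,z_1,z_2)$ of $S\times(\tilde M\setminus\tilde\Delta)\times Z_1\times Z_2$ such that
\[
\mathrm{ev}_3(\mu)=\pi(x),\qquad \mathrm{ev}_i(\mu)=g_if_i(z_i)\quad(i=1,2).
\]
It is a fiber bundle over $\tilde M\setminus\tilde\Delta$ with smooth connected fiber. Take $\sigma=(q_1,q_2)$ and $\tau=q_0$. The substitutions $\mu\mapsto g^{-1}\mu$ and $z_i\mapsto b_iz_i$ identify $V_w$ with $V(\gamma)$. By \eqref{e.genus} and Theorem \ref{t.genus}(b), it remains to prove that $\cw\to S$ is $J(u,v,d)$-admissible.

For $i\in\Sigma$, let $Q_i$ be the space of quasimaps of degree $d_i$ to $\bp(L_i)$ with no base point at $\infty$. Evaluation at $\infty$ is a linear projection, so $Q_i\to\bp(L_i)$ is affine. Put
\[
\cq=\Bigl\{(x,(\phi_i))\in G/B\times\prod_{i\in\Sigma}Q_i:\ \phi_i(\infty)=\iota_i(x)\Bigr\}.
\]
By stability, every tree attached to the main component has nonzero degree. So by (M3), $M\setminus\Delta$ is exactly the preimage of $\prod Q_i$. Also, $\mu$ has irreducible domain exactly when no $\mu_i$ has a base point, and such a $\mu$ is determined by the $\mu_i$ ($i\in\Sigma$) and $\mathrm{ev}_3(\mu)$. It follows that the map $\cw\to G^2\times\cq$ is proper, and birational onto its image $\cy$. Since $\cq$ is affine over $G/B$, condition (i) of Definition \ref{d.adm} holds.

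Let $j\in J(u,v,d)$. Since $j\notin\Sigma$, the maps $\iota_i$ with $i\in\Sigma$ factor through $G/P_j$. Define $\cq'$ like $\cq$, with $G/P_j$ in place of $G/B$. Then $\cq\to\cq'$ is a $\bp^1$-bundle, and $\cq'$ is affine over $G/P_j$. So (ii) holds unless $\cy$ is a union of fibers of $G^2\times\cq\to G^2\times\cq'$. Suppose that it is.

Choose a point of $\cy$, given by $(g_1,g_2,x)$ and a map $\mu:\bp^1\to X$ with irreducible domain. After translating, we may assume that $x=B$. Replacing $x$ by any $x'\in P_j/B$ gives another point of $\cy$. Hence there is a map $\mu':\bp^1\to X$ with
\begin{equation}\label{e.move}
\iota_i\mu'=\iota_i\mu\quad(i\ne j,\ s_i\notin W_P),\qquad \iota_j\mu'\equiv\iota_j(x').
\end{equation}
We derive a contradiction in each case.

Suppose that $us_j<u$; the case of $v$ is the same. Take $x'\ne x$, and let $P'$ be the group generated by $P$ and $P_j$. By \eqref{e.move}, $\mu(0)=gP$ and $\mu'(0)=ghP$ for some $g\in G$ and $h\in P'\setminus P$. The map $\mu'$ does not depend on $g_1$. So \emph{every} translate $g_1X^u_P$ containing $\mu(0)$ also contains $\mu'(0)$. This means that $\overline{B^-uB}$, the preimage of $X^u_P$ in $G$, is stable under right multiplication by $h$. As $P$ and $h$ generate $P'$, this preimage contains $us_j$, contrary to $us_j<u$.

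Suppose finally that $\langle\alpha_j,\alpha_i^\vee\rangle\ne0$ with $i\in\Sigma$. Let $L'\subset L_j$ be the sum of the weight spaces of weights $\omega_j-\beta$, where $\beta$ does not involve $\alpha_i$. This subspace contains $v_j$, and it is stable under the stabilizer of $[v_i]$. Let $g^{-1}P$ be any point on the curve $\mu$. Then $g$ fixes $[v_j]$, because $d_j=0$. By \eqref{e.move}, the pair $([v_i],g\iota_j(x'))$ lies in the $G$-orbit of $([v_i],[v_j])$. So $g\iota_j(x')\in\bp(L')$ for all $x'\in P_j/B$.

Write $g\in BzB$, where $z\in W$ fixes $\omega_j$. Both $\iota_j(P_j/B)$ and $\bp(L')$ are $B$-stable, so $zs_j[v_j]\in\bp(L')$. This line has weight $\omega_j-z\alpha_j$, so $z\alpha_j$ does not involve $\alpha_i$. Now $-\alpha_j$ is dominant for the stabilizer of $\omega_j$ in $W$. If $s_i\le z$, then $z\alpha_j-s_i\alpha_j$ would be a sum of positive roots. This is impossible, because $s_i\alpha_j$ involves $\alpha_i$. Hence $s_i\not\le z$, and $g$ fixes $[v_i]$. Thus $\iota_i\mu$ is constant, contrary to $d_i>0$.
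\end{proof}

\begin{remark}
The condition $d_j=0$ cannot be omitted from the definition of $J(u,v,d)$. On $\bp^1$ we have $\co^s\star\co^s=-y_1\co^s+(1+y_1)q$, so $N_{s,s}^{e,1}\ne0$ while $N_{s,s}^{s,1}=0$.
\end{remark}

\section{Monotonicity for more general subvarieties}\label{s.general}

Let $Y\subset G/B$ be an irreducible $T$-stable closed subvariety with rational singularities. Subvarieties of $G/P$ are included by taking preimages. Write
\[
[\co_Y]=\sum_{w\in W}(-1)^{\dim Y-\ell(w)}\,\tilde a^Y_w\,\co_w,
\]
and put $J(Y)=\{j:Y\ne\pi_j^{-1}\pi_j(Y)\}$.

\begin{theorem}\label{t.Y}
If $w\le w'$ and $w^{-1}w'\in W_{J(Y)}$, then $\tilde a^Y_w\succeq\tilde a^Y_{w'}\succeq0$. The function $w\mapsto\tilde a^Y_w$ is order reversing on all of $W$ if and only if $Y$ is not the preimage of a subvariety of any $G/P$ with $P\ne B$.
\end{theorem}

\begin{proof}
Let $f:Z\to Y$ be a $T$-equivariant projective resolution, so that $f_*[\co_Z]=[\co_Y]$. In Proposition \ref{p.coeff}, take $n=1$, $D=\emptyset$, $e_1=f$ and $(Z_1,D_1)=(Z^w,\partial Z^w)$. Then $a=\tilde a^Y_w$.

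Put $S'=G$, $\cw=G\times Z$ and $\nu(g,z)=(g,gf(z))$. The image $\cy=\{(g,x):x\in gY\}$ is closed in $S$, and for $j\in J(Y)$ it is not a union of fibers of $\pi_j$. So $\nu$ is $J(Y)$-admissible. With $\sigma=q_0$ and $\tau=q_1w_o$, we have $V_{w_ow}\cong V(\gamma)$. The inequality follows from \eqref{e.genus} and Theorem \ref{t.genus}(b).

If $j\notin J(Y)$, then $[\co_Y]$ is a nonzero class pulled back from $G/P_j$. So $\tilde a^Y_w=0$ whenever $w<ws_j$, and $\tilde a^Y_{ws_j}\ne0$ for some such $w$. This proves the second assertion.
\end{proof}

\begin{remark}
Rational singularities were used only to identify $f_*[\co_Z]$ with $[\co_Y]$, and for $m=0$ the torus plays no role. So the non-equivariant inequalities hold for every irreducible closed subvariety $Y\subset G/B$, once $[\co_Y]$ is replaced by the class of a resolution.
\end{remark}

\end{document}
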